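\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{rmk}{Remark}

\newcommand{\Zol}{\.Zo{\l}\k{a}dek}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{frontmatter}

\title{Exact number of small limit cycles\\
in \Zol's cubic integrable system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of small limit cycles which can bifurcate from the
center of the cubic system introduced by H.~\Zol{} in 1995. Tian and Yu
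obtained eleven limit cycles from $7$th-order perturbations, found no more up
to $39$th order, and conjectured that eleven is the maximum. We prove this
conjecture for every admissible value of the system parameter and for
arbitrary cubic perturbations. The proof replaces focus values by an
approximate integrating factor and needs no computer algebra. It shows that the
first non-zero Melnikov function, whatever its order, lies in one explicit
twelve-dimensional space of Abelian integrals. When the parameter is large in
absolute value, we also prove that eleven is the exact bound for the whole
period annulus.
\end{abstract}

\begin{keyword}
Bifurcation of limit cycles; Cyclicity; Darboux integral; Abelian integral;
Chebyshev system.
\MSC 34C07 \sep 34C08 \sep 34C23
\end{keyword}

\end{frontmatter}

\section{Introduction}

How many limit cycles can a planar polynomial vector field of degree $n$ have?
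This question belongs to Hilbert's 16th problem \cite{Hilbert}, and the
answer $H(n)$ is not known for any $n\ge2$. For cubic systems the bound
$H(3)\ge13$ \cite{LLY} stood for a long time. A recent preprint \cite{CHJ}
raises it to $25$, with limit cycles forming several nests.

The local version of the problem asks for the maximal number $M(n)$ of small
limit cycles bifurcating from one elementary center or focus. Bautin
\cite{Bautin} proved that $M(2)=3$. For $n=3$, Christopher \cite{Christopher}
obtained $11$ limit cycles, and Yu and Tian \cite{YuTian} obtained $12$, with
a proof completed by Gin\'e, Gouveia and Torregrosa \cite{GGT}. Further
examples with $12$ limit cycles are given in \cite{Torregrosa}. Such lower
bounds come from finitely many terms of finitely many focus values. An upper
bound for a given center has to control all focus values and perturbations of
all orders.

The first example proposed for eleven small limit cycles was \Zol's
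system \cite{Zoladek1995}
\begin{equation}\label{sys}
\frac{dx}{dt}=a+\frac52x+xy+x^3,\qquad
\frac{dy}{dt}=-2ax+2y-3x^2+4y^2-ax^3+6x^2y,
\end{equation}
whose vector field we denote by $X_a$. It has the first integral
$f_1^5/f_2^4$, where
\[
f_1=x^4+4x^2+4y,\qquad f_2=x^5+5x^3+5xy+\tfrac52x+a .
\]
For $a^4>32$ the point ${\rm E_0}=(-\frac a2,-\frac{a^2+2}4)$ is a center. By
the symmetry $(x,a)\to(-x,-a)$ we may assume $a<-2^{5/4}$, and we do so
throughout. The second-order analysis in \cite{Zoladek1995} was later shown to
give only $9$ limit cycles \cite{YuHan,TianYu2016}, and \Zol{} returned to the
example in \cite{Zoladek2016}. By computing focus values, Tian and Yu
\cite{TianYu2018} showed that $11$ limit cycles do appear at $7$th order. They
followed two patterns of solutions, up to orders $35$ and $39$, without
finding a twelfth limit cycle, and conjectured that $11$ is the maximum. To our
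knowledge, no explicit upper bound covering all perturbations has been proved.

In this paper we prove the conjecture: {\it for every $a<-2^{5/4}$, the
cyclicity of ${\rm E_0}$ in the class of all cubic vector fields is exactly
$11$} (Theorem~\ref{thm1}). Here the cyclicity is the largest number of limit
cycles which tend to ${\rm E_0}$ along a sequence of cubic fields tending to
$X_a$. In particular, no member of the family \eqref{sys} can reach the bound
$12$ known for $M(3)$. We then allow the limit cycles to lie in any fixed disc
bounded by a periodic orbit around ${\rm E_0}$. This defines the cyclicity of
the period annulus, and we prove that {\it it also equals $11$ when $|a|$ is
sufficiently large} (Theorem~\ref{thm2}). For the remaining values of $a$ we
do not settle this global question.

Our starting point is the approximation of first integrals in
\cite{TianYu2018}, from which we also take the idea of removing parameters by
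affine changes close to the identity. We approximate the integrating factor
instead, as in the classical method of Dulac functions. The error then
controls the displacement function at all orders at once. It has thirteen
components, and the main step is to show that one of them is negligible
compared with the others. That such an estimate suffices, in place of
membership in an ideal, is the principle behind the reduced Bautin index of
Hauser, Risler and Teissier \cite{HRT}; see also \cite{Gavrilov}. None of the
computations in \cite{TianYu2018} is used in our proofs.

Section 2 studies the Abelian integrals of \eqref{sys} and relates them to
limit cycles. Section 3 proves the conjecture, Section 4 treats the period
annulus, and Section 5 contains the conclusion.

\section{Preliminaries}

\subsection{The Abelian integrals}

Put $k=x^2+y+\frac12$. Then $f_1=x^4+4k-2$ and
\begin{equation}\label{xk}
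\begin{aligned}
&X_ax=x(k+2)+a,&&X_ak=4k^2-2k-x^3(2x+a),\\
&X_af_1=4kf_1,&&\dv X_a=9k .
\end{aligned}
\end{equation}
Thus $f_1^{-9/4}$ is an integrating factor. In the region $x>0$, $f_1>0$ we
use the coordinates $s=-a/(2x)$ and $\xi=xf_1^{-1/4}$. Since
$4f_2=5xf_1-x^5+10x+4a$, the first integral $K=4f_2f_1^{-5/4}$ takes the form
\[
K=5\xi-\big(1-\lambda b(s)\big)\xi^5,\qquad b(s)=5s^4-4s^5,\qquad
\lambda=\frac{32}{a^4}\in(0,1).
\]
The function $b$ increases from $0$ to $1$ on $[0,1]$ and then decreases,
vanishing at $s=\frac54$. For fixed $s$, the maximum of $K$ is
$4(1-\lambda b(s))^{-1/4}$. Hence
\[
D_h=\{K\ge4(1-\lambda h)^{-1/4}\},\qquad 0<h<1,
\]
is a compact disc lying over the interval $b(s)\ge h$. These discs shrink to
${\rm E_0}$ as $h\to1$ and their union is unbounded, so their boundaries fill
the period annulus. Define
\[
I[R](h)=\iint_{D_h}R\,f_1^{-13/4}\,dx\,dy ,
\]
and write $R\equiv R'$ if $I[R]=I[R']$.

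Give $x$ and $y$ the {\it weights} $1$ and $2$. Let $\cP_n$ and $\cQ_n$ be the
spaces of polynomials of degree at most $n$ and of weight at most $n$,
respectively, and put $\cW_n=I[\cQ_n]$. Note that
$\cQ_6\subset\cP_6\subset\cQ_{12}$, and that $y^6$ is the only monomial of
$\cP_6$ outside $\cQ_{11}$.

Let $Lg=X_ag-4kg$. Since $f_1^{-13/4}Lg=\dv(gf_1^{-13/4}X_a)$, we have
$Lg\equiv0$ for every smooth $g$. The choices $g=x^4$, $f_1\log f_1$ and
$x^4\log x$ give
\begin{equation}\label{rel}
x^3(2x+a)\equiv0,\qquad kf_1\equiv0,\qquad x^4k\equiv-4x^3(2x+a)\log x .
\end{equation}
Moreover,
\begin{equation}\label{Lmon}
\begin{aligned}
L(x^ik^j)={}&(i+4j-4)x^ik^{j+1}+2(i-j)x^ik^j\\
&+iax^{i-1}k^j-jx^{i+3}(2x+a)k^{j-1}.
\end{aligned}
\end{equation}
This lowers the degree in $k$ of a monomial without raising its weight, except
for $x^4k$ and $k^2$. The second exception is removed by
$kf_1=x^4k+4k^2-2k\equiv0$. Therefore, for $n\ge6$, the space $\cW_n$ is
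spanned by the integrals of the $n+1$ functions
\begin{equation}\label{basis}
x^i\quad(0\le i\le n,\ i\ne3),\qquad x^3(2x+a)\log x .
\end{equation}

For a function $\varphi(x)$ put $\psi(s)=s^7\varphi(-a/(2s))$. Then
$I[\varphi]$ is a positive constant times $\iint\psi(s)\xi^8\,d\xi\,ds$. Let
$s_-<1<s_+$ be the positive roots of $b(s)=t$, and put
\[
\Delta_\psi(t)=\frac{\psi(s_-)}{b'(s_-)}-\frac{\psi(s_+)}{b'(s_+)},
\qquad 0<t<1 .
\]
To integrate in $\xi$, substitute $\xi=(1-\lambda t)^{-1/4}\eta$. The range of
$\eta>0$ is $5\eta-\eta^5\ge4\tau^{1/4}$, where
$\tau=(1-\lambda t)/(1-\lambda h)$. The integral of $\eta^8$ over this range
is $(1-\tau)^{1/2}$ times a positive analytic function of $\tau\in(0,1]$.
Since $1-\tau=\lambda(t-h)/(1-\lambda h)$, we find that $I[\varphi]$ is a
positive constant times $J_\lambda[\Delta_\psi]$, where
\begin{equation}\label{J}
J_\lambda[\Delta](h)=\int_h^1\Delta(t)\,(t-h)^{1/2}M(\lambda,t,h)\,dt .
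\end{equation}
Here $M$ is positive and analytic for $0\le\lambda<1$, $0\le h\le t\le1$, and
is normalized by $M(0,t,h)=1$. As $\Delta_{b'}=0$, the functions \eqref{basis}
correspond, up to non-zero factors, to
\[
\psi=s^{j-1}\quad(8-n\le j\le8,\ j\ne5),\qquad \psi=b'(s)\log s .
\]
Let $\cD_n$ be the span of the corresponding $\Delta_\psi$. It does not depend
on $a$. We have the following result.

\begin{lemma}\label{lem1}
Let $6\le n\le12$ and $\gamma=5^5/4^4$.
\begin{enumerate}
\item[{\rm(a)}] For large $\sigma$, the formula
\begin{equation}\label{mellin}
\int_0^1t^\sigma\Delta(t)\,dt=\pi(\sigma)\,G_n(\sigma),\qquad
G_n(\sigma)=\gamma^\sigma\,\frac{\Gamma(4\sigma+8-n)\Gamma(\sigma+1)}
{\Gamma(5\sigma+9)},
\end{equation}
defines an isomorphism $\Delta\mapsto\pi$ from $\cD_n$ onto the polynomials of
degree at most $n$. For $\Delta\ne0$, the function $J_\lambda[\Delta]$ vanishes
at $h=1$ to order $n+1-\deg\pi$. In particular, $\dim\cW_n=n+1$, and the orders
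of the non-zero elements of $\cW_n$ at $h=1$ are exactly $1,\dots,n+1$.
\item[{\rm(b)}] If $i+2j=n\ge7$, then $I[x^iy^j]\notin\cW_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral in \eqref{mellin} equals $\int_0^{5/4}b^\sigma\psi\,ds$. For
$\psi=s^{j-1}$ it is a beta integral, equal to $\pi_jG_n$ with
\[
\pi_j(\sigma)=\Big(\frac54\Big)^j\prod_{l=8-n}^{j-1}(4\sigma+l)
\prod_{l=j+1}^{8}(5\sigma+l).
\]
These polynomials have degree $n$ and vanish at $\sigma=-1$, and
$\pi_4=\pi_5$. For $\psi=b'\log s$, integration by parts gives the polynomial
$-(5\pi_4-4\pi_5)/(\sigma+1)=-\pi_4/(\sigma+1)$, which does not vanish at
$\sigma=-1$. It is therefore independent of the $\pi_j$. If $j\ne5$, then
$\pi_j(-j/5)\ne0$, while $\pi_i(-j/5)=0$ for all $i<j$. So the $\pi_j$ with
$j\ne5$ are linearly independent, which proves the isomorphism.

Near $t=1$, $\Delta$ is $(1-t)^{-1/2}$ times an analytic function. Suppose
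$\Delta\sim c(1-t)^{m-1/2}$ with $c\ne0$. Then the integral in \eqref{mellin}
is asymptotic to $c\,\Gamma(m+\frac12)\sigma^{-m-1/2}$ as $\sigma\to+\infty$.
By Stirling's formula, $G_n$ is asymptotic to a positive multiple of
$\sigma^{-n-1/2}$. Thus $m=n-\deg\pi$, and \eqref{J} vanishes to order $m+1$.

(b) We work modulo $\cW_{n-1}$. By \eqref{Lmon}, the integral of
$x^{n-2l-2}k^{l+1}$ is $2l/(n+2l-6)$ times that of $x^{n-2l+2}k^{l-1}$; for
$l=0$ it is zero. Hence $I[x^{n-2l}k^l]=c_lI[x^n]$, with $c_l=0$ for odd $l$
and $c_l>0$ for even $l$. Since $y=k-x^2-\frac12$, we get
$I[x^iy^j]=(-1)^j\sum_l\binom jlc_l\,I[x^n]$, which is non-zero by (a).
\end{proof}

\subsection{Approximate integrating factors}

For a cubic field $X$, a polynomial $f\in\cP_4$ and a real number $\mu$, put
\[
R(X,f,\mu)=\mu\,Xf-f\dv X\in\cP_6 ,
\]
so that $\dv(f^{-\mu}X)=-f^{-\mu-1}R$. With $\omega_X=\dot x\,dy-\dot y\,dx$,
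this can be written as
\begin{equation}\label{Rform}
R\,dx\wedge dy=\mu\,df\wedge\omega_X-f\,d\omega_X .
\end{equation}
We call $(X_a,f_1,\frac94)$ the {\it base point}; there $R=0$. Fix a norm on
$\cP_6$ and a complement $\mathcal C$ of the kernel of $I$ in $\cP_6$.

\begin{lemma}\label{lem2}
{\rm(a)} For $X$ near $X_a$ there are $f(X)$ and $\mu(X)$, tending to $f_1$
and $\frac94$ as $X\to X_a$, such that $R(X,f(X),\mu(X))\in\mathcal C$.

{\rm(b)} Every element of $\cW_9$ equals $I[R(Y,f_1,\frac94)]$ for some cubic
field $Y$.
\end{lemma}

\begin{proof}
(a) The differential of $R$ in $(f,\mu)$ at the base point is
$(g,m)\mapsto\frac94Lg+4mkf_1$. Its image $\mathcal N$ lies in the kernel of
$I$. By Lemma~\ref{lem1}(b), $I[\cP_6]=\cW_{12}$, so this kernel has dimension
$28-13=15$.

The part of $L$ of highest degree is $x^2(x\partial_x+(6y-ax)\partial_y-4)$.
The operator in parentheses has the eigenvectors $x^i(y-ax/5)^j$ with
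eigenvalues $i+6j-4$, and only $x^4$ has eigenvalue $0$. Hence the kernel of
$L$ in $\cP_4$ is $\mathbb Rf_1$. Also $kf_1\notin L\cP_4$, because its part of
highest degree is $x^6$. Thus $\dim\mathcal N=15$, so
$\cP_6=\mathcal N\oplus\mathcal C$, and the implicit function theorem applies.

(b) For $Y=x^iy^j\partial_y$ we have $R=9x^iy^j-jx^iy^{j-1}f_1$. The cases
$j=0$ give $1,x,x^2,x^3$, and so also $x^4$ by \eqref{rel}. We now reduce by
\eqref{rel} and \eqref{Lmon}, each time modulo the integrals already obtained.
The fields $xy\partial_y$, $x^2y\partial_y$ and $y^2\partial_y$ give $-x^5$,
$-x^6$ and $-\frac94x^4k$, so we obtain all of $\cW_6$. For $xy^2\partial_y$,
$y^3\partial_y$ and $y^3\partial_x$, the terms of highest weight in $R$ are
$-2x^5y$, $-3x^4y^2$ and $9x^3y^3$. Lemma~\ref{lem1}(b) completes the proof.
\end{proof}

\begin{lemma}\label{lem3}
Let $(X_n,f^{(n)},\mu_n)$ tend to the base point. Suppose that
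$R(X_n,f^{(n)},\mu_n)/\varepsilon_n\to R_*$ for some $\varepsilon_n\ne0$, and
that $I[R_*]$ is not identically zero. Let $0<h_0<1$. For large $n$, the number
of limit cycles of $X_n$ in $D_{h_0}$ is at most the number of zeros of
$I[R_*](h)/(1-h)$ in $[h_0,1]$, both counted with multiplicity. Each simple
zero of $I[R_*]$ in $(0,1)$ gives a hyperbolic limit cycle.
\end{lemma}

\begin{proof}
By \eqref{xk}, $X_a$ is transversal to the line $x=-a/2$ except at
${\rm E_0}$. For $X$ near $X_a$, take the vertical line through the equilibrium
near ${\rm E_0}$, with coordinate $\rho$ vanishing at the equilibrium. Let
$d(\rho)$ be the displacement function. Apply the divergence theorem to
$f^{-\mu}X$ in the domain $D(\rho)$ bounded by one turn of the orbit and by the
segment from $\rho$ to $\rho+d(\rho)$. This gives
\begin{equation}\label{disp}
\rho\,N(\rho)\,d(\rho)=\iint_{D(\rho)}R\,f^{-\mu-1}\,dx\,dy,
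\end{equation}
where $N$ is analytic and has no zeros. The right-hand side is linear in $R$,
with coefficients analytic in $(\rho,X,f,\mu)$. Near $\rho=0$, for both signs
of $\rho$, this is seen in polar coordinates.

After division by $\varepsilon_n$, the right-hand side therefore converges to
$I[R_*](h(\rho))$ with all derivatives, uniformly on compact intervals. Here
$1-h(\rho)\sim c\rho^2$ with $c>0$. The assertions about zeros in $(0,1)$
follow from Rolle's theorem and the implicit function theorem. If $I[R_*]$ has
order $m+1$ at $h=1$, the limit has order $2m+2$ at $\rho=0$. The left-hand
side of \eqref{disp} has at least a double zero at $\rho=0$, and each small
limit cycle gives one positive and one negative zero. Hence at most $m$ limit
cycles tend to ${\rm E_0}$.
\end{proof}

These lemmas already bound the cyclicity of ${\rm E_0}$ by $12$. To obtain
$11$, we must show that $R_*$ cannot contain the monomial $y^6$.

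\section{Analysis of all orders leading to exactly $11$ limit cycles
in system \eqref{sys}}

\subsection{A normal form for the quartic}

We replace $y$ by $z=8y-12$, so that $f_1=x^4+4x^2+\frac12z+6$. Consider the
quartics
\begin{equation}\label{nf}
f=x^4+2Px^2+Qx+\tfrac12V+\tfrac32P^2,
\end{equation}
where
\[
\begin{gathered}
P=\beta+p_1z+p_2z^2,\qquad Q=uz+q_2z^2+q_3z^3,\\
V=z+vz^2+v_3z^3+v_4z^4 .
\end{gathered}
\]
For $f_1$ we have $\beta=2$, and the other eight coefficients vanish.

Every quartic near $f_1$ can be put in this form by a constant factor near $1$
and a small change $x\to x+e_1+e_2z$, $z\to z+e_3+e_4x+e_5z$. Indeed, the six
corresponding variations of $f_1$ are $f_1$, $4x^3+8x$, $4x^3z+8xz$,
$\frac12$, $\frac12x$ and $\frac12z$. They act triangularly on the six
quantities to be normalized: the coefficients of $x^4,x^3,x^3z$ and the values
$V(0),Q(0),V'(0)$.

Expand $f^{5/4}=G+A_1x^{-1}+A_2x^{-2}+\cdots$ in descending powers of $x$,
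where $G=x^5+\cdots$ is the polynomial part. The binomial series gives
\begin{equation}\label{A}
\begin{aligned}
A_1&=\tfrac5{32}(Q^2+2PV+4P^3),&A_2&=\tfrac5{32}QV,\\
A_3&=\tfrac5{128}(V^2-6PQ^2-2P^4),&A_4&=-PA_2-\tfrac14QA_1 .
\end{aligned}
\end{equation}
The polynomial form $\Omega=\frac54G\,df-f\,dG$ has the integrating factor
$f^{-9/4}$. Substituting $G=f^{5/4}-\sum A_lx^{-l}$ and taking polynomial
parts, we get
\begin{equation}\label{Om}
\begin{aligned}
\Omega={}&-\big(6A_1x^2+7A_2x+8A_3+7PA_1\big)\,dx\\
&+\Big[A_1'x^3+A_2'x^2+\big(A_3'+2PA_1'-\tfrac52P'A_1\big)x\\
&\qquad+PA_2'-\tfrac72P'A_2+\tfrac34QA_1'-\tfrac32Q'A_1\Big]\,dz ,
\end{aligned}
\end{equation}
where primes denote derivatives in $z$. Hence $\Omega$ is cubic if and only if
$\deg A_l\le l$ for $l=1,2,3$. We call the coefficients of $z^j$ in $A_l$, with
$j>l$ and $l\le3$, the {\it obstructions}. For $f=f_1$ we have $G=f_2-a$ and
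\begin{equation}\label{base}
5\,\omega_{X_a}=\Omega+\tfrac54a\,df_1 .
\end{equation}

\subsection{The two leading obstructions}

Assign to the coefficients the following {\it indices}:
\[
\begin{array}{c|ccccccccc}
&\beta&p_1&p_2&u&q_2&q_3&v&v_3&v_4\\ \hline
\text{index}&-2&2&6&1&5&9&4&8&12
\end{array}
\]
The coefficient of $x^iz^j$ in $f$ is then homogeneous of index $i+4j-4$, and
that of $z^j$ in $A_l$ has index $4j-l-5$. The coefficients of $x^iz^j\,dx$
and $x^iz^j\,dz$ in $\Omega$ have indices $i+4j-8$ and $i+4j-5$.

Set the two lowest obstructions of each of $A_1,A_2,A_3$ equal to zero. Up to
constant factors, the linear parts of these six equations are
\[
p_1+\beta v+6\beta^2p_2,\qquad p_2+\beta v_3,\qquad q_2,\qquad q_3,\qquad
v_3,\qquad v_4 .
\]
So the equations determine $p_1,p_2,q_2,q_3,v_3,v_4$ as convergent series in
$(u,v)$. The recursive solution shows that these series have coefficients in
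$\mathbb Q[\beta]$ and are homogeneous of the indices in the table. After they
are substituted, a quantity of index $w$ contains only monomials
$\beta^lu^iv^j$ with $i+4j=w+2l$. We say that $u^iv^j$ has {\it order} $i+4j$.
Thus a quantity of index $w$ has order at least $w$, and its terms of order $w$
are found by putting $\beta=0$.

For $\beta=0$ the six equations read
\[
\begin{gathered}
u^2+2p_1=0,\qquad uq_2+p_2+p_1v+2p_1^3=0,\\
uv+q_2=0,\qquad uv_3+q_2v+q_3=0,\\
v^2+2v_3=6(2p_1uq_2+p_2u^2)+2p_1^4,\\
v_4+vv_3=3p_1(q_2^2+2uq_3)+6p_2uq_2+4p_1^3p_2 .
\end{gathered}
\]
Solving them in turn gives
\begin{equation}\label{sol}
\begin{gathered}
p_1=-\tfrac12u^2,\qquad q_2=-uv,\qquad p_2=\tfrac32u^2v+\tfrac14u^6,\\
v_3=-\tfrac12v^2+\tfrac{15}2u^4v+\tfrac{13}{16}u^8,\qquad q_3=u(v^2-v_3),\\
v_4=(3u^4-v)v_3-\tfrac{27}2u^4v^2-\tfrac94u^8v-\tfrac18u^{12}.
\end{gathered}
\end{equation}
The next obstructions are the coefficient of $z^4$ in $A_1$ and that of $z^5$
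in $A_2$. Without the factor $\frac5{32}$, they are
\[
\begin{aligned}
U_1&=q_2^2+2uq_3+2(\beta v_4+p_1v_3+p_2v)+12(p_1^2p_2+\beta p_2^2),\\
U_2&=uv_4+q_2v_3+q_3v,
\end{aligned}
\]
of indices $10$ and $13$. We regard them as functions of $(u,v,\beta)$. All
remaining obstructions have index at least $14$. By \eqref{sol}, for $\beta=0$
we have $U_1=\frac1{16}u^2C_1$ and $U_2=\frac1{16}uC_2$, where
\[
C_1=120v^2-280u^4v-27u^8,\qquad C_2=40v^3-600u^4v^2+285u^8v+37u^{12}.
\]

We need one more coefficient. For $u=0$ and arbitrary $\beta$, the six
equations give $Q=0$ and, to leading order in $v$,
\[
p_1=-\beta v,\qquad v_3=-\tfrac12v^2,\qquad p_2=\tfrac32\beta v^2,\qquad
v_4=\tfrac12v^3 .
\]
Hence $U_1=5\beta v^3+O(v^4)$ for $u=0$. Put $r=\max(|u|,|v|^{1/4})$. The other
monomials of order $12$ are divisible by $u^4$, and the monomials of $U_2$,
being of odd order, are divisible by $u$. So, uniformly for $\beta$ near $2$,
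\begin{equation}\label{U}
\begin{aligned}
U_1&=\tfrac1{16}u^2C_1+5\beta v^3+O(u^4r^8+r^{14}),\\
U_2&=\tfrac1{16}u\big(C_2+O(r^{14})\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem4}
There is $c>0$ such that, for small $(u,v)$ and $\beta$ near $2$,
\[
|U_1|+|U_2|\ge c\,\big(|u|r^{12}+|v|^{7/2}\big).
\]
Consequently, every convergent series of order at least $14$ is
$o(|U_1|+|U_2|)$ as $(u,v)\to0$.
\end{lemma}

\begin{proof}
The roots of $C_1(1,v)$ are the irrational numbers $(70\pm\sqrt{5710})/60$, and
\[
9C_2(1,v)-(3v-38)\,C_1(1,v)=-7(1142v+99).
\]
So $C_1$ and $C_2$ have no common real zero except the origin.

It suffices to check the inequality along a subsequence of any sequence
$(u,v)\to0$. We may assume that $(u/r,v/r^4)$ converges. If $C_2$ vanishes at
the limit, then neither $u/r$ nor $C_1/r^8$ tends to zero. In this case
$|U_1|\ge cr^{10}$ by \eqref{U}, which is more than we need. Otherwise
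$|U_2|\ge c|u|r^{12}$. If $|v|=O(u^2)$, this also dominates $|v|^{7/2}$. If
$u^2=o(|v|)$, then $r^4=|v|$, and \eqref{U} gives $U_1\sim5\beta v^3$. This
proves the inequality.

A monomial of order at least $14$ is divisible by $v^4$, or by $u^2$ times a
monomial of order at least $12$. So a series of order at least $14$ is
$O(u^2r^{12}+v^4)$, and the last assertion follows.
\end{proof}

\begin{rmk}
By \eqref{U}, the curve $U_1=0$ at $\beta=2$ has three real branches:
$v\sim-\frac34u^2$ and $v\sim\frac1{60}(70\pm\sqrt{5710})u^4$. As a function
of $u$, $U_2$ vanishes to order $7$ on the first branch and to order $13$ on
the other two. This agrees with Cases (A) and (B) of \cite{TianYu2018}, where
$11$ limit cycles first appear at orders $7$ and $13$, and where $\sqrt{5710}$
arises in the center condition at order $10$.
\end{rmk}

\subsection{The coefficient of $y^6$}

We now show that the error $R$ controls the obstructions. Let $\mathcal O$ be
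the ring of analytic germs, at the base point, in $\mu$, the coefficients of
$X$ and the nine coefficients in \eqref{nf}. Let $\fm$ be its maximal ideal,
and let $\cI$ be the ideal generated by the coefficients of $R(X,f,\mu)$.

\begin{lemma}\label{lem5}
For every $N\ge1$, over the ring $\cA=\mathcal O/(\cI+\fm^N)$ we have
$\omega_X=c\,\Omega+c'\,df$, where $c,c'\in\cA$ and $c$ is a unit.
\end{lemma}

\begin{proof}
The functions $(x,f_1)$ are polynomial coordinates, and $f=f_1$ modulo a
nilpotent ideal of $\cA$. So $(x,f)$ are polynomial coordinates over $\cA$.
Write $\omega_X=\sum_{j\ge0}f^j\big(M_j(x)\,df+N_j(x)\,dx\big)$. By
\eqref{Rform}, the equation $R=0$ means $(j-\mu)N_j=dM_{j-1}/dx$, with
$M_{-1}=0$. Each $j-\mu$ is a unit. Hence the polynomial
$g=\sum_jM_jf^j/(\mu-1-j)$ satisfies
\[
\omega_X=(\mu-1)\,g\,df-f\,dg .
\]
This relation determines $g$, so $g=\frac15f_2$ modulo $\fm$ by \eqref{base}.

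Return to the coordinates $(x,z)$, and let $g_d(z)x^d$ be the leading term of
$g$ in $x$. The coefficient of $x^{d+3}dx$ in $\omega_X$ is
$(4\mu-4-d)g_d$, and it vanishes if $d\ge1$. The factor $4\mu-4-d$ is a unit
unless $d=5$. Thus $d=5$. Since $g_5$ is a unit of $\cA[z]$, we get
$\mu=\frac94$. The coefficient of $x^9dz$ shows that $g_5$ is a constant $c$.

Now $g-cG$ has degree at most $4$ in $x$. It gives the form
$\omega_X-c\Omega$, which has degree at most $3$ in $x$ by \eqref{Om}. The
same argument shows that $g-cG$ does not depend on $x$, and the coefficient of
$x^4dz$ shows that it is constant.
\end{proof}

This leads to the key estimate.

\begin{proposition}\label{prop}
As $(X,f,\mu)$ tends to the base point, the coefficient of $y^6$ in
$R=R(X,f,\mu)$ is $o(\|R\|)$.
\end{proposition}

\begin{proof}
The normalization of Section 3.1 tends to the identity, so it changes the
coefficients of $R$ by $o(\|R\|)$. We may therefore assume that $f$ has the
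form \eqref{nf}, and estimate the coefficient of $z^6$.

By Lemma~\ref{lem5}, $\Omega$ is cubic modulo $\cI+\fm^N$ for every $N$. By
Krull's intersection theorem, all obstructions belong to $\cI$. Hence
$p_1,\dots,v_4$ agree modulo $\cI$ with the series of Section 3.2, and
$U_1,U_2\in\cI$. In particular,
\begin{equation}\label{UR}
|U_1|+|U_2|=O(\|R\|).
\end{equation}

Let $\cJ_w$ be the ideal generated by the monomials $u^iv^j$ of order at least
$w$. Let $\alpha_1,\alpha_2,\alpha_3$ be the coefficients of $z^3dz$, $xz^2dz$
and $z^3dx$ in $\omega_X$. Let $c_{13},c_{04}$ be those of $xz^3$ and $z^4$ in
$f$. The indices of Section 3.2, Lemma~\ref{lem5} and Krull's theorem give
\[
c_{13}\in\cI+\cJ_9,\quad c_{04}\in\cI+\cJ_{12},\quad
\alpha_1\in\cI+\cJ_7,\quad \alpha_2,\alpha_3\in\cI+\cJ_4 .
\]
By \eqref{Rform}, the coefficient of $z^6$ in $R$ is a constant multiple of
\[
\mu\,(c_{13}\alpha_1-4c_{04}\alpha_3)-c_{04}(\alpha_2-3\alpha_3),
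\]
which belongs to $\fm\cI+\cJ_{16}$. The elements of $\fm\cI$ are $o(\|R\|)$.
So are those of $\cJ_{16}$, by Lemma~\ref{lem4} and \eqref{UR}.
\end{proof}

\subsection{The number of small limit cycles}

Proposition~\ref{prop} confines the limit functions to $\cW_{11}$. We now
construct perturbations which show that no smaller space will do.

Put $\beta=2$, and let $f_{u,v}$ be the quartic \eqref{nf} given by the series
of Section 3.2. The right-hand side of \eqref{Om} is linear in $A_1,A_2,A_3$.
Split each $A_l$ into its terms of degree at most $l$ and the rest, and write
accordingly $\Omega=\Omega^c+\Omega^e$. The form $\Omega^c$ is cubic. By
Lemma~\ref{lem4},
\[
\Omega^e=\tfrac5{32}(U_1\eta_1+U_2\eta_2)+o(|U_1|+|U_2|),
\]
where
\[
\begin{aligned}
\eta_1&=-(6x^2+14)z^4\,dx+4(x^3+4x)z^3\,dz,\\
\eta_2&=-7xz^5\,dx+5(x^2+2)z^4\,dz .
\end{aligned}
\]
Define a cubic field $X_{u,v}$ by
$5\omega_{X_{u,v}}=\Omega^c+\frac54a\,df_{u,v}$. By \eqref{base},
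$X_{0,0}=X_a$. For $\mu=\frac94$, the right-hand side of \eqref{Rform} vanishes
on $\Omega$ and on $df$. On $\eta_1$ and $\eta_2$, with $f=f_1$, it equals
$dx\wedge dz$ times
\[
-\tfrac{45}4x^2z^4-\tfrac{81}4z^4-216(x^2+2)z^3
\qquad\text{and}\qquad-\tfrac{117}8xz^5-90xz^4,
\]
respectively. Therefore
\begin{equation}\label{real}
R(X_{u,v},f_{u,v},\tfrac94)=U_1R_1+U_2R_2+o(|U_1|+|U_2|),
\end{equation}
where $R_1$ and $R_2$ are non-zero multiples of these two polynomials. By
Lemma~\ref{lem1}(b), $I[R_1]\in\cW_{10}\setminus\cW_9$ and
$I[R_2]\in\cW_{11}\setminus\cW_{10}$.

We can now prove the main theorem.

\begin{theorem}\label{thm1}
For every $a<-2^{5/4}$ there is a neighborhood of ${\rm E_0}$ in which every
cubic vector field sufficiently close to $X_a$ has at most $11$ limit cycles,
counted with multiplicity. Moreover, there are cubic vector fields arbitrarily
close to $X_a$ with $11$ hyperbolic limit cycles in an arbitrarily small
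neighborhood of ${\rm E_0}$.
\end{theorem}

\begin{proof}
Suppose that $X_n\to X_a$ and that $X_n$ has at least $12$ limit cycles tending
to ${\rm E_0}$. Choose $f$ and $\mu$ as in Lemma~\ref{lem2}(a), and let
$R^{(n)}\in\mathcal C$ be the corresponding error. By \eqref{disp},
$R^{(n)}\ne0$, since otherwise all nearby orbits would be closed. Along a
subsequence, $R^{(n)}/\|R^{(n)}\|\to R_*\in\mathcal C\setminus\{0\}$. By
Proposition~\ref{prop}, $R_*$ has no term $y^6$. Hence
\begin{equation}\label{limit}
I[R_*]\in\cW_{11}\setminus\{0\}.
\end{equation}
By Lemma~\ref{lem1}(a), $I[R_*](h)/(1-h)$ vanishes to order at most $11$ at
$h=1$. This contradicts Lemma~\ref{lem3} with $h_0$ close to $1$.

For the lower bound, fix $\tau\in\mathbb R$. For small $u\ne0$, \eqref{U} shows
that $U_1-\tau U_2$ has opposite signs at $v=\pm|u|$. So it vanishes at some
$v(u)$ with $|v(u)|<|u|$, and $U_2\ne0$ there by Lemma~\ref{lem4}. Let $Y$ be a
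cubic field and put $X=X_{u,v(u)}+U_2Y$. By \eqref{real}, as $u\to0$,
\[
R(X,f_{u,v(u)},\tfrac94)/U_2\ \longrightarrow\
\tau R_1+R_2+R(Y,f_1,\tfrac94).
\]
By Lemma~\ref{lem2}(b), every element of $\cW_{11}\setminus\cW_{10}$ is a
multiple of the integral of such a limit. All the orders $1,\dots,12$ at $h=1$
occur in $\cW_{11}$, so this space contains a function with $11$ simple zeros
arbitrarily close to $h=1$. After a small change, the function lies outside
$\cW_{10}$. Lemma~\ref{lem3} now gives $11$ hyperbolic limit cycles.
\end{proof}

\section{Limit cycles in the whole period annulus}

The derivation of \eqref{limit} applies equally to limit cycles in any disc
$D_{h_0}$. It remains to count the zeros of the functions in $\cW_{11}$ on the
whole interval $(0,1]$. For $1\le m\le12$, let $\cU_m$ be the space of
$\Delta\in\cD_{11}$ whose polynomial $\pi$ in \eqref{mellin} has degree less
than $m$. We first treat the limiting value $\lambda=0$ in \eqref{J}.

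\subsection{The case $\lambda=0$}

Put $h=e^{-\theta}$. By \eqref{J} and \eqref{mellin}, the Laplace transform of
$J_0[\Delta]$ in $\theta$ is a constant multiple of
\begin{equation}\label{lap}
\pi(\sigma+\tfrac12)\,\gamma^\sigma\,
\frac{\Gamma(\sigma)\Gamma(4\sigma-1)}{\Gamma(5\sigma+\frac{23}2)} .
\end{equation}
List the poles of $\Gamma(\sigma)\Gamma(4\sigma-1)$, with multiplicity, as
$-\nu_1\ge-\nu_2\ge\cdots$. Then
\[
\begin{aligned}
(\nu_1,\dots,\nu_{12})&=\big(-\tfrac14,0,0,\tfrac14,\tfrac12,\tfrac34,1,1,
\tfrac54,\tfrac32,\tfrac74,2\big),\\
(\nu_{13},\dots,\nu_{17})&=\big(2,\tfrac94,\tfrac52,\tfrac{11}4,3\big),
\end{aligned}
\]
and $\nu_{i+5}=\nu_i+1$ for $i\ge13$. The poles of
$\Gamma(5\sigma+\frac{23}2)$ are $-\kappa_i$, where $\kappa_i=(21+2i)/10$,
$i\ge1$. Note that $\kappa_i>\nu_{12+i}$ for all $i$. By Gauss's multiplication
formula, \eqref{lap} is a constant multiple of
\[
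\frac{\pi(\sigma+\frac12)}{\prod_{i=1}^{12}(\sigma+\nu_i)}\,\Phi(\sigma),
\qquad
\Phi(\sigma)=\prod_{i=1}^\infty\frac{1+\sigma/\kappa_i}{1+\sigma/\nu_{12+i}} .
\]
Each factor of $\Phi$ is the Laplace transform of a probability measure on
$[0,\infty)$. Also, $\Phi$ is proportional to
$\prod_{i=1}^5\Gamma(\sigma+\nu_{12+i})/\Gamma(\sigma+\kappa_i)$. So it is the
transform of a probability density $\phi$, a convolution of five beta densities
in the variable $e^{-\theta}$, and $\phi>0$ on $(0,\infty)$. Thus
$J_0[\Delta]$ is a constant multiple of $\phi*F$, where $F$ is the exponential
polynomial with transform
$\pi(\sigma+\frac12)/\prod_{i\le12}(\sigma+\nu_i)$.

\begin{lemma}\label{lem6}
If $0\ne\Delta\in\cU_m$, then $J_0[\Delta]$ has at most $m-1$ zeros in $(0,1)$,
counted with multiplicity.
\end{lemma}

\begin{proof}
Write an exponential polynomial as $e^{-\nu\theta}\sum_ja_j\theta^j/j!$, and
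let $S_\nu$ be the number of sign changes of $(a_j)$. Its Laplace transform is
$\sum_ja_jw^{j+1}$, where $w=1/(\sigma+\nu)$. By Descartes' rule, the number of
its positive zeros is at most $S_\nu$. Adding to a term of a sequence a
non-negative multiple of the preceding term does not increase the number of
sign changes. Repeating this operation gives two standard facts (compare
\cite{Karlin} and \cite[Part V]{PS}):
\begin{enumerate}
\item[(i)] $S_\nu$ does not increase with $\nu$, since an increase by $\delta$
replaces $a_j$ by $\sum_l\binom jl\delta^{j-l}a_l$;
\item[(ii)] $S_\nu$ does not increase if the transform is multiplied by $1+cw$
or divided by $1-cw$, where $c\ge0$.
\end{enumerate}
By (ii), multiplication by $(\sigma+\kappa)/(\sigma+\nu')$ does not increase
$S_\nu$ when $\nu'\le\nu\le\kappa$.

Take $\nu=\frac94$. The transform of $F$ is $w^{13-m}$ times a polynomial in
$w$ of degree less than $m$, divided by $\prod_{i\le12}(1-(\nu-\nu_i)w)$. Hence
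$S_\nu(F)\le m-1$. Since all $\nu-\nu_i$ with $i\le12$ are positive, the
coefficients $a_j$ of $F$ are non-zero from some index $j_0$ on. So
$S_\nu(\widetilde F)\le m-1$ also holds for every $\widetilde F$ obtained from
$F$ by a small change of finitely many $a_j$ with $j\ge j_0$.

Multiply the transform of $\widetilde F$ by the factors of $\Phi$ one at a
time, using $\nu=\max(\frac94,\nu_{12+i})$ at the $i$th step. By (i) and (ii),
each resulting function has at most $m-1$ positive zeros. By the continuity
theorem for Laplace transforms, these functions converge pointwise to
$\phi*\widetilde F$. Therefore $\phi*\widetilde F$ has at most $m-1$ sign
changes.

It remains to account for multiplicities. We claim that the combinations of
$\phi*(\theta^je^{-\nu\theta})$, $j\ge j_0$, realize arbitrary finite jets at
any finite set of positive points. Otherwise some non-zero combination $\ell$
of derivatives at these points annihilates all of them. By polynomial
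approximation, $\ell(\phi*g)=0$ for every smooth $g$ vanishing near $0$. Take
$g$ supported near the largest point occurring in $\ell$. We find that $\phi$,
extended by zero to $\theta<0$, satisfies near $0$ a non-trivial linear
differential equation with constant coefficients, in the sense of
distributions. Then $\phi$ vanishes near $0$, which is false. This proves the
claim.

By the claim, a small admissible change of $F$ splits any finite set of zeros
of $\phi*F$ into simple real zeros with the same total multiplicity. This total
is therefore at most $m-1$.
\end{proof}

\subsection{Large values of $|a|$}

Since $\lambda=32/a^4$, small values of $\lambda$ correspond to large values of
$|a|$. We have the following theorem.

\begin{theorem}\label{thm2}
There is $a_0$ such that, for every $a<-a_0$, the cyclicity of the period
annulus of ${\rm E_0}$ is exactly $11$. That is, for every $h_0\in(0,1)$, each
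cubic vector field sufficiently close to $X_a$ has at most $11$ limit cycles in
$D_{h_0}$, and this bound is attained.
\end{theorem}

\begin{proof}
We show that, for small $\lambda$ and all $m\le12$, the Wronskian of
$J_\lambda[\cU_m]$ has no zero in $(0,1)$. For $\lambda=0$ this follows from
Lemma~\ref{lem6}, and it persists on each compact subinterval. So only the two
ends need attention.

Near $h=1$, use a basis of $\cU_m$ with $\deg\pi=0,\dots,m-1$. By
Lemma~\ref{lem1}(a), its images vanish to the distinct orders $12,\dots,13-m$,
which do not depend on $\lambda$. The Wronskian is thus a fixed power of $1-h$
times an analytic function which is non-zero at $(\lambda,h)=(0,1)$.

Near $t=0$, each $\Delta\in\cD_{11}$ has the form
$t^{-7/4}\delta(t^{1/4})+c\log t$ with $\delta$ analytic. For
$\alpha+\frac32\notin\{0,1,2,\dots\}$ we have
\[
\int_h^1t^\alpha(t-h)^{1/2}dt=
\frac{\Gamma(-\alpha-\frac32)\Gamma(\frac32)}{\Gamma(-\alpha)}\,
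h^{\alpha+3/2}+(\text{a function analytic at }h=0).
\]
For the excluded values of $\alpha$, the singular term is a multiple of
$h^{\alpha+3/2}\log h$. The terms $t^l\log t$, $l=0,1,\dots$, are handled by
differentiating in $\alpha$. They give no logarithm, because $1/\Gamma(-l)=0$.

Expand $\Delta(t)M(\lambda,t,h)$ in $t$ to a high finite order. The remainder
contributes to \eqref{J} a function of $(\lambda,h)$ which is as smooth as we
wish up to $h=0$. Hence $J_\lambda[\Delta]$ has an asymptotic expansion at
$h=0$ in the functions
\[
(e_1,e_2,\dots)=\big(h^{-1/4},\ \log h,\ 1,\ h^{1/4},\ h^{1/2},\ h^{3/4},\
h\log h,\ h,\ h^{5/4},\dots\big),
\]
where $e_i$ has exponent $\nu_i$. The expansion is uniform for small $\lambda$,
may be differentiated term by term, and has coefficients continuous in
$\lambda$.

For $\lambda=0$, the coefficients are given by the principal parts of
\eqref{lap}. Since $\nu_{12}<\kappa_1$, the first $m$ of them vanish only if
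$\pi(\sigma+\frac12)$ vanishes at $-\nu_1,\dots,-\nu_m$, with multiplicity. So
these coefficients define an isomorphism $\cU_m\to\mathbb R^m$ for $\lambda=0$,
and hence for small $\lambda$. Choose a basis whose $i$th image is $e_i$ plus
terms beyond $e_m$. Its Wronskian is asymptotic, uniformly in $\lambda$, to the
Wronskian of $e_1,\dots,e_m$. The latter is non-zero near $h=0$.

Thus, for small $\lambda$, none of the twelve Wronskians vanishes in $(0,1)$.
By the Wronskian criterion for Chebyshev systems \cite{Karlin}, a non-zero
element of $J_\lambda[\cU_m]$ has at most $m-1$ zeros there, counted with
multiplicity. A function in $\cW_{11}$ of order $j+1$ at $h=1$ belongs to
$J_\lambda[\cU_{12-j}]$, so it has at most $11-j$ zeros in $(0,1)$. Hence
$I[R_*](h)/(1-h)$ in \eqref{limit} has at most $11$ zeros in $(0,1]$. The upper
bound follows from Lemma~\ref{lem3}, as in the proof of Theorem~\ref{thm1}. The
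bound is attained by Theorem~\ref{thm1}.
\end{proof}

\section{Conclusion}

We have proved that the cyclicity of the center of system \eqref{sys} under
cubic perturbations is exactly $11$ for all $a^4>32$, as conjectured by Tian
and Yu. Perturbations of every order are governed by the twelve-dimensional
space $\cW_{11}$, and the first occurrences of $11$ limit cycles at orders $7$
and $13$ reflect the branches of one plane curve. For large $|a|$, the same
bound holds on the whole period annulus. Our argument gives no explicit value
of $a_0$, and it does not cover limit cycles bifurcating from the outer
boundary of the annulus. To extend Theorem~\ref{thm2} to all $a^4>32$, it would
suffice to prove that the twelve Wronskians in its proof have no zeros for any
$\lambda\in(0,1)$. This remains open.

\begin{thebibliography}{99}

\bibitem{Bautin} N.N. Bautin, On the number of limit cycles which appear with
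the variation of coefficients from an equilibrium position of focus or center
type, Mat. Sb. (N.S.) 30 (1952) 181--196.

\bibitem{CHJ} H. Chen, H. He, M. Jia, Three configurations of twenty-five limit
cycles in cubic systems, preprint, arXiv:2612.15971, 2026.

\bibitem{Christopher} C. Christopher, Estimating limit cycle bifurcations from
centers, in: Differential Equations with Symbolic Computation, Birkh\"auser,
Basel, 2005, pp. 23--35.

\bibitem{Gavrilov} L. Gavrilov, Cyclicity of period annuli and principalization
of Bautin ideals, Ergodic Theory Dynam. Systems 28 (2008) 1497--1507.

\bibitem{GGT} J. Gin\'e, L.F.S. Gouveia, J. Torregrosa, Lower bounds for the
local cyclicity for families of centers, J. Differential Equations 275 (2021)
309--331.

\bibitem{HRT} H. Hauser, J.-J. Risler, B. Teissier, The reduced Bautin index of
planar vector fields, Duke Math. J. 100 (1999) 425--445.

\bibitem{Hilbert} D. Hilbert, Mathematical problems, Bull. Amer. Math. Soc. 8
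(1902) 437--479.

\bibitem{Karlin} S. Karlin, Total Positivity, Vol. I, Stanford University
Press, Stanford, 1968.

\bibitem{LLY} C. Li, C. Liu, J. Yang, A cubic system with thirteen limit
cycles, J. Differential Equations 246 (2009) 3609--3619.

\bibitem{PS} G. P\'olya, G. Szeg\H{o}, Problems and Theorems in Analysis II,
Springer, Berlin, 1976.

\bibitem{TianYu2016} Y. Tian, P. Yu, Bifurcation of ten small-amplitude limit
cycles by perturbing a quadratic Hamiltonian system with cubic polynomials,
J. Differential Equations 260 (2016) 971--990.

\bibitem{TianYu2018} Y. Tian, P. Yu, Bifurcation of small limit cycles in cubic
integrable systems using higher-order analysis, J. Differential Equations 264
(2018) 5950--5976; arXiv:1708.07864.

\bibitem{Torregrosa} J. Torregrosa, Cubic planar vector fields with high local
cyclicity, S\~ao Paulo J. Math. Sci. 19 (2025), Article 4.

\bibitem{YuHan} P. Yu, M. Han, A study on \Zol's example, J. Appl. Anal.
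Comput. 1 (2011) 143--153.

\bibitem{YuTian} P. Yu, Y. Tian, Twelve limit cycles around a singular point in
a planar cubic-degree polynomial system, Commun. Nonlinear Sci. Numer. Simul.
19 (2014) 2690--2705.

\bibitem{Zoladek1995} H. \Zol, Eleven small limit cycles in a cubic vector
field, Nonlinearity 8 (1995) 843--860.

\bibitem{Zoladek2016} H. \Zol, The CD45 case revisited, in: Mathematical
Sciences with Multidisciplinary Applications, Springer Proc. Math. Stat. 157,
Springer, 2016, pp. 595--625.

\end{thebibliography}

\end{document}
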